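\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{mathtools,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\length}{\operatorname{\lambda}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Assh}{Assh}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ehk}{e_{HK}}
\DeclareMathOperator{\fsig}{s}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
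\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Equimultiplicity theory without $F$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Hilbert--Kunz multiplicity, Frobenius Betti numbers, and Frobenius Euler characteristics are preserved by localization, with no $F$-regularity hypothesis on the ring. We also prove that each higher Frobenius Euler characteristic detects regularity among all $F$-finite local rings, which settles a conjecture of Polstra and Smirnov, and we bound the embedding dimension of equimultiple loci.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a Noetherian local ring of prime characteristic $p>0$ and dimension $d$. Iterating the Frobenius map $e$ times and restricting scalars turns $R$ into a new $R$-module $F^e_*R$. We assume that these modules are finitely generated, that is, that $R$ is $F$-finite. Their relevance to singularities goes back to Kunz.

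\begin{theorem}[\cite{Kunz1}]\label{Kunz}
An $F$-finite local ring $R$ is regular precisely when one of the modules $F^e_*R$ with $e\geq 1$ is free, and in that case all of them are free.
\end{theorem}

The distance of $F^e_*R$ from a free module is recorded by several integers:
\begin{enumerate}
\item its minimal number of generators $\mu(F^e_*R)$;
\item its free rank $a_e(R)$;
\item its Betti numbers $\beta_i^e(R)=\dim_k\Tor_i^R(k,F^e_*R)$;
\item their alternating sums $\chi_i^e(R)=\beta_i^e(R)-\beta_{i-1}^e(R)+\dots+(-1)^i\beta_0^e(R)$.
\end{enumerate}
Put $\rho_e=p^{ed}[k:k^{p^e}]$, which is the rank of $F^e_*R$ when $R$ is reduced and equidimensional. After division by $\rho_e$ these sequences converge, respectively, to
\begin{enumerate}
\item the Hilbert--Kunz multiplicity $\ehk(R)$, \cite{Monsky};
\item the $F$-signature $\fsig(R)$, \cite{HL,Tucker};
\item the Frobenius Betti numbers $\beta_i^F(R)$, \cite{Seibert,Li,AL};
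\item the Frobenius Euler characteristics $\chi_i^F(R)$, \cite{DSPY}.
\end{enumerate}

The main theorem of Polstra and Smirnov \cite{PS} says that these limits are rigid when $R$ is strongly $F$-regular: if one of them agrees on $R$ and a localization $R_P$, then so does every term of the sequence that defines it. Rigidity fails for general rings. We show in Theorem~\ref{counterexample} that it fails even for a ring that is both $F$-pure and $F$-rational. Our main result is that the failure is controlled by a correction term that comes from tight closure and does not depend on $P$.

Let $\phi_i^e(R)$ be the dimension of the space of phantom classes in $\Tor_i^R(k,F^e_*R)$, that is, of classes represented by a cycle in the tight closure of the boundaries (Definition~\ref{def phantom}). Set $\phi_{-1}^e(R)=0$.

\begin{Theoremx}\label{A}
Let $(R,\fm,k)$ be an $F$-finite, reduced, and equidimensional local ring and let $P\in\Spec R$. Choose one of the following pairs of sequences:
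\begin{itemize}
\item $\nu_e(R)=\mu(F^e_*R)$ and $\tau_e=\phi_0^e(R)$;
\item $\nu_e(R)=\beta_i^e(R)$ and $\tau_e=\phi_i^e(R)+\phi_{i-1}^e(R)$;
\item $\nu_e(R)=\chi_i^e(R)$ and $\tau_e=\phi_i^e(R)$.
\end{itemize}
Write $\nu(R)=\lim_{e\to\infty}\nu_e(R)/\rho_e$. Then the following are equivalent:
\begin{enumerate}
\item $\nu(R)=\nu(R_P)$;
\item $\nu_e(R)-\nu_e(R_P)\leq\tau_e$ for every $e\in\N$.
\end{enumerate}
If $R$ is weakly $F$-regular, then $\tau_e=0$ and \textup{(2)} says that $\nu_e(R)=\nu_e(R_P)$ for every $e\in\N$.
\end{Theoremx}

For Hilbert--Kunz multiplicity the criterion reads
\begin{equation}\label{HK criterion}
\ehk(R)=\ehk(R_P)\iff \length\big(R/(\fm^{[q]})^*\big)\leq q^{\dim R/P}\length\big(R_P/P^{[q]}R_P\big)\ \text{ for all } q=p^e.
\end{equation}
Theorem~\ref{arbitrary} is a version of Theorem~\ref{A} for rings that need not be reduced or equidimensional. The $F$-signature vanishes outside the strongly $F$-regular case, and Theorem~\ref{splitting} gives the appropriate substitute for $F$-pure rings.

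The closest work besides \cite{PS} is due to Smirnov and concerns Hilbert--Kunz multiplicity. When $R/P$ is regular, he characterized the equality $\ehk(R)=\ehk(R_P)$ by a colon-capturing property of tight closure \cite{equi}. In \cite{invitation} he gave a necessary condition in terms of tight closure for primes of dimension one with $R/P$ possibly singular, and deduced the rigidity of Hilbert--Kunz multiplicity in weakly $F$-regular rings. So the last sentence of Theorem~\ref{A} is new only for $\beta_i^F$ and $\chi_i^F$ with $i\geq1$. The equivalence itself, which places no restriction on $P$, appears to be new in all three cases.

Polstra and Smirnov used rigidity to show that a strongly $F$-regular ring with $\chi_i^F(R)=(-1)^i$ is regular. They conjectured that the hypothesis can be weakened, and proposed formal unmixedness in its place \cite[Section~1]{PS}. The case $i=0$ is the theorem of Watanabe and Yoshida \cite{WY}, and the case $i=1$ is due to Li \cite{Li}. We prove the conjecture for all $i$, and find that no hypothesis is needed when $i\geq1$.

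\begin{Theoremx}\label{B}
Let $R$ be an $F$-finite local ring. Then $\chi_i^F(R)\geq(-1)^i$ for all $i\geq0$. If $i\geq1$, or if $i=0$ and $R$ is formally unmixed, then the following are equivalent:
\begin{enumerate}
\item $R$ is regular;
\item $\chi_i^e(R)=(-1)^i\rho_e$ for every $e\in\N$;
\item $\chi_i^F(R)=(-1)^i$.
\end{enumerate}
\end{Theoremx}

The hypothesis for $i=0$ cannot be dropped, as $k[[x,y]]/(x^2,xy)$ shows. Since $\beta_i^F=\chi_i^F+\chi_{i-1}^F$, Theorem~\ref{B} also recovers the theorem of Aberbach and Li \cite{AL} that $R$ is regular if $\beta_i^F(R)=0$ for some $i\geq1$.

The proof of Theorem~\ref{B} restricts the geometry of the locus on which an invariant is constant. For Hilbert--Samuel multiplicity, Narasimhan \cite{Nar} found a hypersurface in characteristic $2$ whose equimultiple locus lies in no regular hypersurface. This does not happen for Hilbert--Kunz multiplicity.

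\begin{Theoremx}\label{C}
Let $R$ be an $F$-finite and equidimensional local ring of dimension $d$. Let $\nu$ be $\ehk$, or $\beta_i^F$, or $\chi_i^F$ with $i$ even. If $R$ is strongly $F$-regular, we also allow $\nu=\fsig$. Let $\fa$ be the intersection of all primes $P$ with $\nu(R_P)=\nu(R)$. Then $R/\fa$ has embedding dimension at most $d$.
\end{Theoremx}

Section~\ref{prelim} collects the results we need on Frobenius, tight closure, and the residue field. Theorem~\ref{A} is proved in Section~\ref{equi section}, which ends with examples showing that it cannot be simplified. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{regular section}.

\section{Preliminary Results}\label{prelim}

From now on $(R,\fm,k)$ is an $F$-finite local ring of dimension $d$, we write $q=p^e$, and $\length$ denotes length over $R$. Let $\Assh R$ be the set of primes $P$ with $\dim R/P=d$, and let $R^\circ$ be the complement of their union.

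By Kunz \cite{Kunz2}, $R$ is excellent and $[\kappa(P):\kappa(P)^q]=q^{\dim R/P}[k:k^q]$ for every prime $P$. So $R$ and $R_P$ have the same normalizing factor $\rho_e$ exactly when
\begin{equation}\label{dim formula}
\height P+\dim R/P=d.
\end{equation}
This holds for all $P$ if $R$ is equidimensional.

\subsection{Frobenius Betti numbers}

For a finitely generated module $M$ write $\beta_i(M)$ for its Betti numbers, $\Omega_i(M)$ for its syzygies, and $\chi_i(M)=\sum_{j=0}^i(-1)^{i-j}\beta_j(M)$. The numbers $\beta_i(M_P)$ and $\chi_i(M_P)$ are computed over $R_P$.

\begin{lemma}\label{drop}
Let $(F_\bullet,\partial)$ be the minimal free resolution of $M$ and let $P$ be a prime. Then
\[
\chi_i(M)-\chi_i(M_P)=\rank\big(\partial_{i+1}\otimes\kappa(P)\big)\geq0.
\]
\end{lemma}

\begin{proof}
Let $r_j$ be the rank of $\partial_j\otimes\kappa(P)$, with $r_0=0$. Then $\beta_j(M_P)=\beta_j(M)-r_j-r_{j+1}$, and the alternating sum telescopes.
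\end{proof}

In particular $\chi_i^F(R)\geq\chi_i^F(R_P)$ when $P$ satisfies \eqref{dim formula}. As $\beta_i^F=\chi_i^F+\chi_{i-1}^F$, with $\chi_{-1}^F=0$, it follows that for such $P$
\begin{equation}\label{beta chi}
\beta_i^F(R)=\beta_i^F(R_P)\iff\chi_j^F(R)=\chi_j^F(R_P)\text{ for } j=i-1 \text{ and } j=i.
\end{equation}

\begin{lemma}\label{estimates}
Let $L$ be a module of finite length and $N$ a finitely generated module.
\begin{enumerate}
\item The sequence $\length(\Tor_i^R(L,F^e_*N))/\rho_e$ converges, and the limit is $0$ if $\dim N<d$.
\item If $c\in R^\circ$, the kernel and cokernel of $F^e_*c$ on $\Tor_i^R(L,F^e_*N)$ have length $o(\rho_e)$.
\item If $x_1,\dots,x_d$ is a system of parameters and $a\geq1$, the Koszul homology module $H_a(x_1^q,\dots,x_d^q;R)$ has length $o(q^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is \cite[Proposition~1]{Seibert}. Statement (3) goes back to Dutta and Roberts; see \cite[Theorem~6.2]{HH93}. For (2), factor multiplication by $c$ as $N\to cN\to N$. The modules $(0:_Nc)$ and $N/cN$ have dimension less than $d$, so the claim follows from (1) and the two long exact sequences.
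\end{proof}

\subsection{Tight closure and phantom classes}

If $B\subseteq G$ are finitely generated modules, $B^*$ denotes the tight closure of $B$ in $G$. We only need the case where $G$ is free. There $z^q$ is the vector of $q$th powers of the coordinates of $z$, and $B^{[q]}$ is generated by the $z^q$ with $z\in B$.

\begin{theorem}[Hochster--Huneke]\label{HH}
Suppose that $R$ is reduced and equidimensional.
\begin{enumerate}
\item There is $c\in R^\circ$, a test element, such that $cB^*\subseteq B$ for all such $B\subseteq G$ \cite[Theorem~6.1]{HH94}.
\item If $B\subseteq B'\subseteq G$, $\length(B'/B)<\infty$, and $\length(B'^{[q]}/B^{[q]})=o(q^d)$, then $B'\subseteq B^*$ \cite[Theorem~8.17]{HH90}.
\item If $R$ is weakly $F$-regular, then $B^*=B$ for all such $B\subseteq G$ \cite[Proposition~8.7]{HH90}.
\end{enumerate}
\end{theorem}

Let $G_\bullet$ be a resolution of a module $L$ of finite length by finitely generated free modules. Let $F^e(G_\bullet)$ be the complex obtained by raising the entries of its differentials to the $q$th power. Then $\Tor_i^R(L,F^e_*R)=F^e_*H_i(F^e(G_\bullet))$.

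\begin{definition}\label{def phantom}
Let $R$ be reduced and equidimensional. A class in $\Tor_i^R(L,F^e_*R)$ is \emph{phantom} if it is represented by a cycle lying in the tight closure of the boundaries in $F^e(G_i)$. The phantom classes form a submodule that does not depend on $G_\bullet$. For $L=k$ we denote its dimension over $k$ by $\phi_i^e(R)$.
\end{definition}

For example, $\phi_0^e(R)=[k:k^q]\length((\fm^{[q]})^*/\fm^{[q]})$. If $c$ is a test element then $F^e_*c$ kills all phantom classes, so Lemma~\ref{estimates}(2) gives
\begin{equation}\label{phi small}
\phi_i^e(R)=o(\rho_e).
\end{equation}

Fix $i\geq0$. For a short exact sequence $\sigma\colon 0\to L'\to L\to L''\to0$ and a module $M$, write
\[
\delta_\sigma(M)\colon\Tor_{i+1}^R(L'',M)\to\Tor_i^R(L',M)
\]
for the connecting map. The use of Theorem~\ref{HH}(2) in the next lemma follows Aberbach and Li \cite[Section~2]{AL}, who applied it to whole homology modules.

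\begin{lemma}\label{small is phantom}
Let $\sigma$ be a short exact sequence of modules of finite length, and suppose that $\length(\im\delta_\sigma(F^e_*R))=o(\rho_e)$.
\begin{enumerate}
\item If $R$ is reduced and equidimensional, then $\im\delta_\sigma(F^e_*R)$ consists of phantom classes for every $e\in\N$.
\item In general there are $c\in R^\circ$ and $e_0\in\N$, depending only on $R$, such that $F^e_*c$ kills $\im\delta_\sigma(F^e_*R)$ for every $e\geq e_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=R/J$, where $J$ is the intersection of the primes in $\Assh R$. Suppose for the moment that $\length(\im\delta_\sigma(F^e_*S))=o(\rho_e)$. Take free resolutions of $L'$ and $L''$ over $R$, and let $G'_\bullet$ and $G''_\bullet$ be their reductions modulo $J$. The horseshoe lemma gives a map $\theta\colon G''_{i+1}\to G'_i$ such that $F^e(\theta)$ induces $\delta_\sigma(F^e_*S)$ for every $e$.

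Let $B_e\subseteq F^e(G'_i)$ be the module of boundaries. Fix $e$ and a cycle $w\in F^e(G''_{i+1})$, and let $z=F^e(\theta)(w)$. For $q'=p^{e'}$ the element $w^{q'}$ is a cycle with image $z^{q'}$, and $B_e^{[q']}=B_{e+e'}$. Hence $(Sz^{q'}+B_e^{[q']})/B_e^{[q']}$ has length $o(q'^d)$. Theorem~\ref{HH}(2), applied to $S$, gives $z\in B_e^*$. This proves (1), where $S=R$.

For (2), choose $q_0=p^{e_0}$ such that every nilpotent element has $q_0$th power zero, and put $N=F^{e_0}_*R$. After inverting $R^\circ$, the ring $S$ becomes a product of fields and $N$ becomes a faithful module over it. Clearing denominators, we find $u\in R^\circ$ such that multiplication by $u$ on $S$ factors through $N$, and multiplication by $u$ on $N$ factors through some $S^{\oplus a}$.

Apply $F^e_*$ to the first factorization. Since $F^e_*N=F^{e+e_0}_*R$, the module $F^e_*u\cdot\im\delta_\sigma(F^e_*S)$ has length $o(\rho_e)$. By Lemma~\ref{estimates}(2) so does $\im\delta_\sigma(F^e_*S)$. Let $c_0\in R^\circ$ lift a test element of $S$. By the argument above, $F^e_*c_0$ kills $\im\delta_\sigma(F^e_*S)$ for every $e$. The second factorization now shows that $F^e_*(c_0u)$ kills $\im\delta_\sigma(F^e_*N)$. It acts on $F^e_*N=F^{e+e_0}_*R$ as $F^{e+e_0}_*c$ with $c=(c_0u)^{q_0}$.
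\end{proof}

\subsection{The Ext-algebra of the residue field}

The following results are recalled from \cite[Chapters~7 and~10]{Avramov}; see in particular Theorems~7.3.3 and~10.2.1 there.

\begin{theorem}\label{PBW}
The Yoneda algebra $\Ext_R(k,k)$ is the universal enveloping algebra of a graded Lie algebra $\pi^*(R)$ with $\pi^1(R)=\Ext^1_R(k,k)$. If $\theta_1,\theta_2,\dots$ is a homogeneous basis of $\pi^*(R)$, ordered by degree, then the monomials $\theta_n^{j_n}\cdots\theta_1^{j_1}$ in which elements of odd degree have exponent at most $1$ form a basis of $\Ext_R(k,k)$.

The numbers $\varepsilon_j=\dim_k\pi^j(R)$ have the following properties: $\varepsilon_1=\edim R$; $\varepsilon_2=\mu(I)$ for a minimal Cohen presentation $\widehat R=Q/I$; and $\varepsilon_3=0$ if and only if $R$ is a complete intersection.
\end{theorem}

Write $\mathrm P_M(t)=\sum_j\beta_j(M)t^j$. When $R$ is not regular, define integers $b_j$ by
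\[
\sum_{j\geq0}b_jt^j=\frac{\mathrm P_k(t)}{(1+t)^{d+1}}.
\]

\begin{lemma}\label{b}
Suppose that $R$ is not regular.
\begin{enumerate}
\item The number $b_j$ counts the basis monomials of degree $j$ that do not involve $\theta_1,\dots,\theta_{d+1}$. In particular $b_j\geq0$, $b_1=\edim R-d-1$, and $b_j\geq1$ for even $j$.
\item If $R$ is not a complete intersection, then $b_j\geq2$ for even $j\geq2$ and $b_j\geq1$ for odd $j\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
This follows from Theorem~\ref{PBW}, since $\varepsilon_1\geq d+1$ and $\varepsilon_2\geq1$ in (1), while $\varepsilon_2\geq2$ and $\varepsilon_3\geq1$ in (2).
\end{proof}

\section{Equimultiplicity of $F$-invariants}\label{equi section}

We begin by stating the result that we generalize.

\begin{theorem}[\cite{PS}]\label{PS theorem}
Let $R$ be strongly $F$-regular and let $P\in\Spec R$. If one of $\ehk$, $\fsig$, $\beta_i^F$, $\chi_i^F$ takes the same value on $R$ and $R_P$, then the corresponding sequences for $R$ and $R_P$ agree for every $e\in\N$.
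\end{theorem}

Its proof finds many copies of $F^{e_0}_*R$ among the direct summands of $F^e_*R$, and for this the $F$-signature must be positive. We instead compare the number $\chi_i(M)-\chi_i(M_P)$, from both sides, with the connecting maps $\delta_\sigma(M)$. The comparison rests on a bound for matrices in which the constant does not depend on their size.

\begin{lemma}\label{rank lemma}
Let $P_1,\dots,P_s$ be primes and let $L$ be a module of finite length killed by $\fa=P_1\cap\dots\cap P_s$. There is a constant $C$ such that, for every homomorphism $A$ of finitely generated free modules,
\[
\length\big(\im(A\otimes L)\big)\leq C\max_j\,\rank\big(A\otimes\kappa(P_j)\big).
\]
\end{lemma}

\begin{proof}
The rank of $A$ at a prime does not increase when the prime is enlarged. As $R$ is excellent, $\fa\widehat R$ is radical, and each of its minimal primes contains some $P_j$. So we may assume that $R$ is complete. We argue by induction on $\dim R/\fa$.

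As a function of $L$, the left side is additive on direct sums and does not increase on passing to submodules or quotients. By the Artin--Rees lemma for $R/\fa\subseteq\bigoplus_jR/P_j$, the module $L$ is a subquotient of a finite direct sum of modules $R/(P_j+\fm^n)$. We may therefore assume that $L=D/\fm^nD$, where $D=R/P$ and $P=\fa$ is prime. Let $r$ be the rank of $A\otimes\kappa(P)$.

If $\dim D=0$, take $C=1$. If $\dim D=1$, choose a nonzero $x\in\fm D$. The image $W$ of $A\otimes D$ is torsion-free of rank $r$, so $\mu(W)\leq\length(W/xW)=r\length(D/xD)$. Since $\im(A\otimes L)$ is a quotient of $W\otimes L$, we may take $C=\length(D/xD)\length(L)$.

If $\dim D\geq2$, choose infinitely many distinct height one primes $Q_1,Q_2,\dots$ of $D$. Their intersection is zero. By Chevalley's lemma, $Q_1\cap\dots\cap Q_m\subseteq\fm^nD$ for some $m$. The induction hypothesis applies to these primes, and $A$ has rank at most $r$ at each of them.
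\end{proof}

\begin{lemma}\label{upper}
Let $\fa=P_1\cap\dots\cap P_s$ and let $\sigma$ be a short exact sequence of $R/\fa$-modules of finite length. There is a constant $C$ such that, for every finitely generated $R$-module $M$,
\[
\length(\im\delta_\sigma(M))\leq C\max_j\big(\chi_i(M)-\chi_i(M_{P_j})\big).
\]
\end{lemma}

\begin{proof}
Let $(F_\bullet,\partial)$ be the minimal free resolution of $M$, and let $L$ be the middle term of $\sigma$. The construction of the connecting map shows that $\im\delta_\sigma(M)$ is a subquotient of $\im(\partial_{i+1}\otimes L)$. Apply Lemmas~\ref{rank lemma} and~\ref{drop}.
\end{proof}

\begin{lemma}\label{lower}
Let $P$ be a prime and $M$ a finitely generated module. Suppose that a subspace $W\subseteq\Tor_i^R(k,M)$ contains $\im\delta_\sigma(M)$ for every exact sequence $\sigma\colon0\to k\to L\to L''\to0$ of $R/P$-modules of finite length. Then
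\[
\chi_i(M)-\chi_i(M_P)\leq\dim_kW.
\]
\end{lemma}

\begin{proof}
Let $D=R/P$, let $w=\dim_kW$, and let $(F_\bullet,\partial)$ be the minimal free resolution of $M$. Choose a basis $f_1,f_2,\dots$ of $F_i$ such that $f_1,\dots,f_w$ span $W$ in $F_i\otimes k=\Tor_i^R(k,M)$.

Suppose that the inequality fails. By Lemma~\ref{drop} the image of $\partial_{i+1}\otimes D$ has rank greater than $w$, so it contains a nonzero vector whose first $w$ coordinates vanish. Write this vector as $\partial u=\sum_{j>w}s_jf_j$, and let $\fb\subseteq\fm D$ be the nonzero ideal generated by the $s_j$.

Choose $n$ with $\fb\cap\fm^nD\subseteq\fm\fb$ and put $\fb_1=\fb+\fm^nD$. Then $\fb_1/(\fm\fb+\fm^nD)\cong\fb/\fm\fb\neq0$. So there is an ideal $\fb_2$ with $\fm\fb+\fm^nD\subseteq\fb_2\subset\fb_1$ and $\fb_1/\fb_2\cong k$. Consider
\[
\sigma\colon0\to\fb_1/\fb_2\to D/\fb_2\to D/\fb_1\to0.
\]
The element $u$ is a cycle modulo $\fb_1$, and $\delta_\sigma(M)$ sends its class to $\sum_{j>w}\overline{s_j}f_j$. Some $\overline{s_j}$ is nonzero, because these elements generate $\fb_1/\fb_2$. So this class is not in $W$, a contradiction.
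\end{proof}

\subsection{Hilbert--Kunz multiplicity, Frobenius Betti numbers, and Frobenius Euler characteristic}

Since $\mu(F^e_*R)=\chi_0^e(R)$, and in view of \eqref{beta chi}, the Euler characteristic is the essential case.

\begin{theorem}\label{main}
Let $R$ be reduced and equidimensional, let $P\in\Spec R$, and let $i\geq0$. Then the following are equivalent:
\begin{enumerate}
\item $\chi_i^F(R)=\chi_i^F(R_P)$;
\item for every short exact sequence $\sigma$ of $R/P$-modules of finite length and every $e\in\N$, the image of $\delta_\sigma(F^e_*R)$ consists of phantom classes;
\item $\chi_i^e(R)-\chi_i^e(R_P)\leq\phi_i^e(R)$ for every $e\in\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) says that $\chi_i^e(R)-\chi_i^e(R_P)=o(\rho_e)$. By Lemma~\ref{upper} the image of each $\delta_\sigma(F^e_*R)$ then has length $o(\rho_e)$, and Lemma~\ref{small is phantom}(1) gives (2). To deduce (3) from (2), apply Lemma~\ref{lower} with $W$ the space of phantom classes. Finally, (3) implies (1) by Lemma~\ref{drop} and \eqref{phi small}.
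\end{proof}

For $i=0$, condition (2) says that tensoring with $F^e_*R$ preserves injections of $R/P$-modules of finite length, up to tight closure. It takes the place of the freeness of $F^e_*R/PF^e_*R$ over $R/P$ in \cite{PS}.

\begin{proof}[Proof of Theorem~\ref{A}]
The first and third cases are Theorem~\ref{main}. If $\beta_i^F(R)=\beta_i^F(R_P)$, then by \eqref{beta chi} we may add the inequalities of Theorem~\ref{main}(3) for $i$ and $i-1$, which gives (2). The converse follows from \eqref{phi small}. For weakly $F$-regular $R$ we have $\tau_e=0$ by Theorem~\ref{HH}(3), and $\nu_e(R)\geq\nu_e(R_P)$ by Lemma~\ref{drop}.
\end{proof}

Dividing the first case by $[k:k^q]$ gives \eqref{HK criterion}. For an arbitrary ring we replace phantom classes by classes killed by a fixed element.

\begin{theorem}\label{arbitrary}
Let $R$ be any $F$-finite local ring, and let $c$ and $e_0$ be as in Lemma~\ref{small is phantom}\textup{(2)}. For $i\geq0$ and a prime $P$ satisfying \eqref{dim formula}, the following are equivalent:
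\begin{enumerate}
\item $\chi_i^F(R)=\chi_i^F(R_P)$;
\item for every short exact sequence $\sigma$ of $R/P$-modules of finite length and every $e\geq e_0$, the image of $\delta_\sigma(F^e_*R)$ is killed by $F^e_*c$;
\item for every $e\geq e_0$, the difference $\chi_i^e(R)-\chi_i^e(R_P)$ is at most the dimension of the kernel of $F^e_*c$ on $\Tor_i^R(k,F^e_*R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{upper} and~\ref{small is phantom}(2) show that (1) implies (2). Lemma~\ref{lower} shows that (2) implies (3). Lemmas~\ref{drop} and~\ref{estimates}(2) show that (3) implies (1).
\end{proof}

\subsection{$F$-signature and splitting numbers}

When $\fsig(R)=0$, the equality $\fsig(R)=\fsig(R_P)$ does not control the numbers $a_e$; an example is given in \cite[Section~4]{invitation}. The remedy is to normalize by $a_e(R)$ instead of $\rho_e$. The direct summand argument of \cite[Lemma~3.3 and Theorem~3.5]{PS} then needs only one extra estimate.

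For an ideal $\fa$, let $I_e(\fa)$ be the ideal of those $r\in R$ with $\varphi(F^e_*r)\in\fa$ for all $\varphi\in\Hom_R(F^e_*R,R)$. Then $a_e(R)=[k:k^q]\length(R/I_e(\fm))$ and $I_e(\fm)^{[p]}\subseteq I_{e+1}(\fm)$; see \cite{AE} and \cite[Lemma~2.3]{PS}.

\begin{theorem}\label{splitting}
Let $R$ be $F$-pure and let $P\in\Spec R$. Then $\lim_{e\to\infty}a_e(R_P)/a_e(R)=1$ if and only if $a_e(R)=a_e(R_P)$ for every $e\in\N$.
\end{theorem}

\begin{proof}
Free rank over a local ring is additive on direct sums and does not decrease under localization. Suppose that $a_{e_0}(R_P)>a_{e_0}(R)$, and put $q_0=p^{e_0}$. The module $F^{e+e_0}_*R$ has $a_e(R)$ copies of $F^{e_0}_*R$ as a direct summand. Hence
\[
a_{e+e_0}(R_P)-a_{e+e_0}(R)\geq a_e(R).
\]
On the other hand, a composition series of $R/I_e(\fm)$ shows that
\[
\length(R/I_{e+e_0}(\fm))\leq\length(R/I_e(\fm)^{[q_0]})\leq\length(R/I_e(\fm))\length(R/\fm^{[q_0]}).
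\]
That is, $a_{e+e_0}(R)\leq a_e(R)\mu(F^{e_0}_*R)$. So $a_e(R_P)/a_e(R)\geq1+1/\mu(F^{e_0}_*R)$ for all $e\geq e_0$. The converse is clear.
\end{proof}

For strongly $F$-regular rings this is the $F$-signature case of Theorem~\ref{PS theorem}. For any $F$-pure ring, $a_e(R)$ is asymptotic to a positive constant, the $F$-splitting ratio, times a power of $q$ \cite{Tucker,BST}. The limit condition says that $R$ and $R_P$ have the same constant and the same power.

\subsection{Examples}

Weak $F$-regularity implies both $F$-purity and $F$-rationality. These two properties together do not suffice to remove the correction term from Theorem~\ref{A}.

\begin{theorem}\label{counterexample}
There are a complete local domain $R$ of dimension three, which is $F$-pure and $F$-rational, and a prime $P$ with $R/P$ regular, such that for all $i\geq0$ and $e\geq1$
\[
\beta_i^F(R)=\beta_i^F(R_P),\quad\chi_i^F(R)=\chi_i^F(R_P),\quad\beta_i^e(R)>\beta_i^e(R_P),\quad\chi_i^e(R)>\chi_i^e(R_P).
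\]
\end{theorem}

\begin{proof}
Let $k=\mathbb F_3$, $f=x^4+tx^2y^2+y^4$, and $A=k[[t,x,y,z]]/(z^2-f)$. Let $R$ be the ring of invariants of the involution that fixes $t$ and changes the signs of $x,y,z$. It is a direct summand of $A$, hence a Cohen--Macaulay domain. Let $P=(x^2,xy,y^2,xz,yz)$, so that $R/P=k[[t]]$. The ring $R/(x^2,y^2)$ is free over $k[[t]]$ with basis $1,xy,xz,yz$, and $P^2\subseteq(x^2,y^2)$.

\emph{$F$-purity and $F$-rationality.} The monomial $tx^2y^2z^2$ occurs in $(z^2-f)^2$. So $A$ is $F$-pure by Fedder's criterion \cite{Fedder}, and hence so is $R$.

The ring $R/tR$ is the completion of a normal graded ring $R_0$ of dimension two, with $\deg x=\deg y=1$ and $\deg z=2$. The socle of its top local cohomology consists of the classes $[u/(x^2y^2)]$ with $u=a\,xy+b\,xz+b'yz$. These lie in negative degrees. Moreover
\[
u^3\equiv a^3x^3y^3+b^3x^3y^4z+b'^3x^4y^3z\pmod{x^6,y^6},
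\]
which is nonzero if $u\neq0$. So $R_0$ is $F$-injective, Cohen--Macaulay, has an isolated singularity, and has negative $a$-invariant. Such a ring is $F$-rational \cite{FW}. Therefore $R/tR$ is $F$-rational, and so is $R$ by \cite[Theorem~4.2]{HH94}.

\emph{The Hilbert--Kunz functions.} Let $I=(x^2,xy,y^2)R$. There are $3q^2$ monomials $x^ay^b$ outside $(x^{2q},x^qy^q,y^{2q})$. Multiplying those of odd degree by $z$ gives a basis of $R/I^{[q]}$ over $k[[t]]$. The largest degree of such an $x^ay^b$ is $3q-2$, attained only by $x^{2q-1}y^{q-1}$ and $x^{q-1}y^{2q-1}$.

We have $z^q=zf^{(q-1)/2}$, and $f^{(q-1)/2}=f\cdot f^3\cdots f^{q/3}$ is a form of degree $2q-2$ in $x,y$. Its coefficient of $(xy)^{q-1}$ is $t^{(q-1)/2}$, because $\sum_j\epsilon_j3^j=0$ with $\epsilon_j\in\{0,\pm1\}$ forces every $\epsilon_j$ to vanish. So, modulo $I^{[q]}$,
\[
(xz)^q\equiv t^{(q-1)/2}x^{2q-1}y^{q-1}z,\qquad(yz)^q\equiv t^{(q-1)/2}x^{q-1}y^{2q-1}z.
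\]
Both elements are killed by $P$ in $R/I^{[q]}$. It follows that
\[
R/P^{[q]}\cong k[[t]]^{\oplus(3q^2-2)}\oplus\big(k[[t]]/t^{(q-1)/2}\big)^{\oplus2}
\]
as a $k[[t]]$-module. Therefore $\rho_e=q^3$ and
\[
\mu(F^e_*R)=3q^3-q-1,\qquad\mu(F^e_*R_P)=3q^3-2q.
\]
This proves the theorem for $i=0$.

\emph{The higher Betti numbers.} Let $B$ be $R$ or $R_P$. It has a parameter ideal $\mathfrak q$ of colength $4$ that contains the square of its maximal ideal, namely $(t,x^2,y^2)$ or $(x^2,y^2)$. The syzygies $\Omega_j$ of $F^e_*B$ are maximal Cohen--Macaulay. So for $j\geq1$ the module $\Omega_j/\mathfrak q\Omega_j$ embeds in $\fm_B(B/\mathfrak q)^{\oplus\beta_{j-1}^e(B)}$, and is a vector space. Thus $\beta_j^e(B)=4\rank\Omega_j$ and $\rank\Omega_{j+1}=3\rank\Omega_j$. As $\rank\Omega_1=\mu(F^e_*B)-q^3$, for $i\geq1$ we obtain
\[
\beta_i^e(B)=4\cdot3^{i-1}\big(\mu(F^e_*B)-q^3\big),\qquad\chi_i^e(B)=(-1)^iq^3+3^i\big(\mu(F^e_*B)-q^3\big).
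\]
The remaining assertions follow from the case $i=0$.
\end{proof}

One might hope to replace the inequality in \eqref{HK criterion} by an equality, perhaps after taking tight closures on both sides. This is not possible.

\begin{example}
Let $k$ be a perfect field. Both rings below have a regular normalization $\overline R$, so $I^*=I\overline R\cap R$ for every ideal $I$, and the lengths are counts of monomials. In both cases $\dim R/P=1$ and $\ehk(R)=\ehk(R_P)=2$.

For $R=k[[t,s^2,ts^3]]$ and $P=(s^2,ts^3)$ we have
\[
\length\big(R/(\fm^{[q]})^*\big)=q^2+(q-1)^2<q(2q-1)=q\length\big(R_P/(P^{[q]}R_P)^*\big)\quad\text{for }q>1.
\]
On the other hand, let $p$ be odd, $R=k[[u,s^2,us]]$, and $P=(u,us)$. Then both sides of the inequality in \eqref{HK criterion} equal $2q^2-q$, while $u^qs\in(\fm^{[q]})^*\setminus\fm^{[q]}$ for $q>1$. So the bound in Theorem~\ref{A} can be attained with $\tau_e\neq0$.
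\end{example}

\section{Detection of singularities and equimultiple loci}\label{regular section}

Theorems~\ref{B} and~\ref{C} come from the next proposition, which turns equimultiplicity into a statement about the residue field alone. Its proof is an approximate form of the ghost lemma, a technique used for instance in \cite{ABIM}. The idea of passing to a Koszul complex in order to reach the residue field from $F^e_*R$ appears in \cite{AHIY}.

Fix a system of parameters $x_1,\dots,x_d$ and a power $q_0$ of $p$ with $\fm^{[q_0]}\subseteq(x_1,\dots,x_d)$. For $q\geq q_0$ put $y_j=F^e_*(x_j^{q/q_0})$. Then
\begin{equation}\label{y}
\fm F^e_*R\subseteq(y_1,\dots,y_d)F^e_*R.
\end{equation}

\begin{proposition}\label{key}
Let $P_1,\dots,P_s$ be primes satisfying \eqref{dim formula} with $\chi_i^F(R_{P_j})=\chi_i^F(R)$ for all $j$, and let $S=R/(P_1\cap\dots\cap P_s)$. For $0\leq n\leq d$ let
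\[
\sigma_n\colon0\to Z_{n+1}\to L_n\to Z_n\to0
\]
be an exact sequence of $S$-modules of finite length. Then the composite of their connecting maps
\[
\Delta\colon\Tor^R_{i+d+1}(Z_0,k)\to\Tor_i^R(Z_{d+1},k)
\]
is zero.
\end{proposition}

\begin{proof}
Let $K$ be the Koszul complex of $y_1,\dots,y_d$ on $F^e_*R$, viewed as a complex of $R$-modules. Each $K_a$ is a direct sum of $\binom da$ copies of $F^e_*R$. By \eqref{y} we have $H_0(K)\cong k^{\oplus w_e}$, where
\[
w_e=[k:k^q]\length\big(R/(x_1^{q/q_0},\dots,x_d^{q/q_0})\big)\geq\rho_e/q_0^d.
\]
By Lemma~\ref{estimates}(3), $\length(H_a(K))=o(\rho_e)$ for $a\geq1$.

For a complex $X$ write $H_j(Z,X)=H_j(Z\otimes^{\mathbf L}_RX)$. The sequence $\sigma_n$ gives connecting maps $\delta_n\colon H_j(Z_n,X)\to H_{j-1}(Z_{n+1},X)$, natural in $X$. Let $K_{\leq a}$ be the subcomplex of $K$ formed by the terms of degree at most $a$. For $0\leq n\leq d+1$ put
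\[
V_n=\im\big(H_{i+d+1-n}(Z_n,K_{\leq d-n})\to H_{i+d+1-n}(Z_n,K)\big).
\]
Thus $V_0=H_{i+d+1}(Z_0,K)$ and $V_{d+1}=0$.

We claim that $(\delta_nV_n+V_{n+1})/V_{n+1}$ has length $o(\rho_e)$. Put $a=d-n$. The projection of $K_{\leq a}$ onto its top term gives a square, commutative up to sign:
\[
\begin{array}{ccc}
H_{i+1+a}(Z_n,K_{\leq a})&\longrightarrow&\Tor_{i+1}^R(Z_n,K_a)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
H_{i+a}(Z_{n+1},K_{\leq a})&\longrightarrow&\Tor_i^R(Z_{n+1},K_a).
\end{array}
\]
By Lemma~\ref{upper} and the hypothesis, the right vertical map has image of length $o(\rho_e)$. The kernel of the bottom map is the image of $H_{i+a}(Z_{n+1},K_{\leq a-1})$, and so it maps into $V_{n+1}$. This proves the claim.

By induction on $n$, the image of $\delta_{n-1}\cdots\delta_0$ on $V_0$ has length $o(\rho_e)$ modulo $V_n$. Taking $n=d+1$, the map $\delta_d\cdots\delta_0\colon H_{i+d+1}(Z_0,K)\to H_i(Z_{d+1},K)$ has image of length $o(\rho_e)$.

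The cone of $K\to H_0(K)$ has total homology of length $o(\rho_e)$. Hence the cokernel of
\[
H_{i+d+1}(Z_0,K)\to\Tor_{i+d+1}^R(Z_0,k)^{\oplus w_e}
\]
has length $o(\rho_e)$. By naturality, $\Delta^{\oplus w_e}$ has image of length $o(\rho_e)$. This length is $w_e\rank\Delta$, and $w_e\geq\rho_e/q_0^d$. Therefore $\Delta=0$.
\end{proof}

\begin{corollary}\label{key corollary}
Let $i$ and $S$ be as in Proposition~\ref{key}.
\begin{enumerate}
\item If $S=R$, then $R$ is regular.
\item If $\edim S>d$, then $b_i=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), fix $j\geq1$ and $a\geq1$. The Artin--Rees lemma, applied to a free resolution of $k$, shows that $\Tor_j^R(R/\fm^{a'},k)\to\Tor_j^R(R/\fm^a,k)$ is zero for $a'\gg a$. So every module $Z$ of finite length admits a surjection $L\to Z$ from a module of finite length that induces zero on $\Tor_j^R(-,k)$. Starting with $Z_0=k$, we can therefore choose $\sigma_0,\dots,\sigma_d$ so that $\Delta$ is injective. Then $\Tor_{i+d+1}^R(k,k)=0$, and $R$ is regular.

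For (2), the subspace $\Ext^1_S(k,k)\subseteq\Ext^1_R(k,k)$ has dimension $\edim S$. Choose the basis in Theorem~\ref{PBW} so that $\theta_1,\dots,\theta_{d+1}$ lie in this subspace. Let $\sigma_n$ be an extension of $k$ by $k$ with class $\theta_{n+1}$. Up to sign, the $k$-dual of $\Delta$ is the map
\[
\Ext^i_R(k,k)\to\Ext_R^{i+d+1}(k,k),\qquad u\mapsto u\,\theta_{d+1}\cdots\theta_1.
\]
It sends each basis monomial not involving $\theta_1,\dots,\theta_{d+1}$ to a basis monomial. As $\Delta=0$, there is no such monomial of degree $i$. So $b_i=0$ by Lemma~\ref{b}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The numbers $\beta_j^e(R)$ do not change under completion, so assume that $R$ is complete. Let $P\in\Assh R$, and put $A=R_P$ and $\kappa=\kappa(P)$. For large $e$ the $A$-module $F^e_*A$ is a $\kappa$-vector space of dimension $\rho_e\length_A(A)$. Counting lengths in the minimal resolution of $\kappa$ over $A$, we get
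\[
\chi_i^F(R)\geq\chi_i^F(A)=\length_A(A)\,\chi_i(\kappa)=(-1)^i+\length_A(\Omega_{i+1}(\kappa))\geq(-1)^i.
\]
This is the asserted inequality. Theorem~\ref{Kunz} shows that (1) implies (2), and (2) clearly implies (3).

Assume (3). Then for each $P\in\Assh R$ the ring $R_P$ is a field and $\chi_i^F(R_P)=\chi_i^F(R)$. Let $J$ be the intersection of these primes and let $S=R/J$. If $J=0$, then $R$ is regular by Corollary~\ref{key corollary}(1).

Suppose that $J\neq0$; we derive a contradiction. Since $J_P=0$ for all $P\in\Assh R$, the module $J$ has dimension less than $d$. Hence $R$ is not unmixed. In particular $i\geq1$, and $R$ is not a complete intersection. By Lemma~\ref{estimates}(1),
\begin{equation}\label{S}
\chi_i^F(R)=\lim_{e\to\infty}\chi_i(F^e_*S)/\rho_e,
\end{equation}
where the Betti numbers are taken over $R$.

First suppose that $S$ is regular. Then $F^e_*S\cong S^{\oplus\rho_e}$, so $\chi_i^F(R)=\chi_i(S)$. The residue field is the quotient of $S$ by an $S$-regular sequence of $d$ elements of $\fm$, so $\mathrm P_k(t)=(1+t)^d\,\mathrm P_S(t)$. Since $\sum_j\chi_j(S)t^j=\mathrm P_S(t)/(1+t)$, we find that $\chi_i^F(R)=b_i$. By Lemma~\ref{b} this is nonnegative, and at least $2$ if $i$ is even. This contradicts (3).

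Now suppose that $S$ is not regular. Then $b_i=0$ by Corollary~\ref{key corollary}(2). By Lemma~\ref{b} this forces $i=1$ and $\edim R=d+1$. Write $R=Q/I$ with $(Q,\mathfrak n)$ regular of dimension $d+1$. The kernel of $Q\to S$ is an intersection of height one primes, so it is a principal ideal $(f)$. As $I\subsetneq(f)$, we have $I\subseteq\mathfrak nf$.

Let $N=F^e_*S$ and $m=\mu(N)$, and take an exact sequence $0\to U\to Q^{\oplus m}\to N\to0$. Then $fQ^{\oplus m}\subseteq U$. So $U$ has rank $m$, and $IQ^{\oplus m}\subseteq\mathfrak nU$. The first syzygy of $N$ over $R$ is $U/IQ^{\oplus m}$. Therefore $\beta_1(N)=\mu(U)\geq m=\beta_0(N)$. Now \eqref{S} gives $\chi_1^F(R)\geq0$, which again contradicts (3).
\end{proof}

\begin{remark}
For a local ring that is not $F$-finite one defines $\beta_j^F(R)$ as the limit of $\length(H_j(F^e(G_\bullet)))/q^d$, where $G_\bullet$ resolves $k$. These numbers, and regularity, are unaffected by a flat local extension $R\to R'$ with $R'$ complete and $R'/\fm R'$ a perfect field. So for $i\geq1$ the equivalence of (1) and (3) in Theorem~\ref{B} holds for every Noetherian local ring of characteristic $p$.

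For domains, the equality in (2) for a single $e\geq1$ already implies regularity \cite[Section~3.3]{PS}. We do not know whether this is true for all $F$-finite local rings.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume that $R$ is not regular. Put $S=R/\fa$.

Let $\nu=\chi_i^F$ with $i$ even; this includes $\ehk=\chi_0^F$. The function $P\mapsto\chi_i^F(R_P)$ is upper semicontinuous \cite[Section~3]{DSPY} and attains its maximum at $\fm$. So the locus where it equals $\chi_i^F(R)$ is closed, and $\fa$ is the intersection of finitely many primes of this locus. Since $b_i\geq1$ by Lemma~\ref{b}(1), Corollary~\ref{key corollary}(2) gives $\edim S\leq d$. By \eqref{beta chi} the locus for $\beta_i^F$ lies in the locus for $\chi_j^F$, where $j$ is the even one of $i-1$ and $i$. This settles the case $\nu=\beta_i^F$.

Now let $R$ be strongly $F$-regular and $\nu=\fsig$. The argument is a variant of Lech's theorem that embedding dimension does not drop in flat local extensions \cite{Lech}. Fix $e$ with $q\geq q_0$, and write $F^e_*R=R^{\oplus a_e(R)}\oplus N$. If $\fsig(R_P)=\fsig(R)$, then $N_P$ has no free summand by Theorem~\ref{PS theorem}. So every map $N\to R$ has image in $\fa$. As in \cite[Theorem~3.6]{PS}, it follows that $F^e_*I_e(\fa)=\fa^{\oplus a_e(R)}\oplus N$. Thus $T=F^e_*(R/I_e(\fa))$ is a local $S$-algebra that is free of rank $a_e(R)>0$. By \eqref{y}, $T/\underline yT$ is a nonzero $k$-vector space, where $\underline y=y_1,\dots,y_d$.

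Suppose that $\underline z=z_0,\dots,z_d$ is part of a minimal generating set of $\fm S$. Writing each $z_j$ as a $T$-linear combination of $\underline y$ gives a map of Koszul complexes $K(\underline z;S)\to K(\underline y;T)$. Hence the composite
\[
K(\underline z;S)\to k\to T/\underline yT
\]
factors through a complex of free $S$-modules of length $d$. So it induces zero on $H_{d+1}(-\otimes_S^{\mathbf L}k)$. But $k\to T/\underline yT$ is split injective, and $K(\underline z;S)$ is a subcomplex of the minimal resolution of $k$ over $S$, split in each degree (see \cite[Chapter~6]{Avramov}). The induced map is therefore injective, and its source is $k$. This contradiction shows that $\edim S\leq d$.
\end{proof}

\begin{example}
The bound in Theorem~\ref{C} is attained by singular rings. Let $k$ be perfect, and let $R=k[[z,x_1,\dots,x_d]]/(z(z-g))$ with $g\in(x_1,\dots,x_d)^2$ nonzero and squarefree. Both components of $R$ are regular, so $\ehk(R_P)$ is the number of components through $P$. Hence $\fa=(z,g)$, and $R/\fa$ is singular of embedding dimension $d$.

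The restriction to even $i$ is necessary. Every localization of $R=k[[x,y]]/(x^2y^2)$ is a hypersurface that is not $F$-pure. So for $e\geq1$ the Betti numbers of $F^e_*R_P$ are constant, and $\chi_i^F$ vanishes identically for odd $i$. Here $\fa=(xy)$ and $\edim R/\fa=2>d$.
\end{example}

\begin{thebibliography}{ABIM10}

\bibitem[AE05]{AE} I.~M. Aberbach and F.~Enescu, \emph{The structure of $F$-pure rings}, Math. Z. \textbf{250} (2005), 791--806.

\bibitem[AL08]{AL} I.~M. Aberbach and J.~Li, \emph{Asymptotic vanishing conditions which force regularity in local rings of prime characteristic}, Math. Res. Lett. \textbf{15} (2008), 815--820.

\bibitem[Avr98]{Avramov} L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem[ABIM10]{ABIM} L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar, and C.~Miller, \emph{Homology of perfect complexes}, Adv. Math. \textbf{223} (2010), 1731--1781.

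\bibitem[AHIY12]{AHIY} L.~L. Avramov, M.~Hochster, S.~B. Iyengar, and Y.~Yao, \emph{Homological invariants of modules over contracting endomorphisms}, Math. Ann. \textbf{353} (2012), 275--291.

\bibitem[BST12]{BST} M.~Blickle, K.~Schwede, and K.~Tucker, \emph{$F$-signature of pairs and the asymptotic behavior of Frobenius splittings}, Adv. Math. \textbf{231} (2012), 3232--3258.

\bibitem[DSPY18]{DSPY} A.~De Stefani, T.~Polstra, and Y.~Yao, \emph{Global Frobenius Betti numbers and $F$-splitting ratio}, arXiv:1811.11022.

\bibitem[Fed83]{Fedder} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[FW89]{FW} R.~Fedder and K.-i. Watanabe, \emph{A characterization of $F$-regularity in terms of $F$-purity}, Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. 15, Springer, 1989, 227--245.

\bibitem[HH90]{HH90} M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c con--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

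\bibitem[HH93]{HH93} M.~Hochster and C.~Huneke, \emph{Phantom homology}, Mem. Amer. Math. Soc. \textbf{103} (1993), no.~490.

\bibitem[HH94]{HH94} M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[HL02]{HL} C.~Huneke and G.~J. Leuschke, \emph{Two theorems about maximal Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002), 391--404.

\bibitem[Kun69]{Kunz1} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Kun76]{Kunz2} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem[Lec64]{Lech} C.~Lech, \emph{Inequalities related to certain couples of local rings}, Acta Math. \textbf{112} (1964), 69--89.

\bibitem[Li08]{Li} J.~Li, \emph{Characterizations of regular local rings in positive characteristics}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1553--1558.

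\bibitem[Mon83]{Monsky} P.~Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[Nar83]{Nar} R.~Narasimhan, \emph{Hyperplanarity of the equimultiple locus}, Proc. Amer. Math. Soc. \textbf{87} (1983), 403--408.

\bibitem[PS19]{PS} T.~Polstra and I.~Smirnov, \emph{Equimultiplicity theory of strongly $F$-regular rings}, arXiv:1906.01162.

\bibitem[Sei89]{Seibert} G.~Seibert, \emph{Complexes with homology of finite length and Frobenius functors}, J. Algebra \textbf{125} (1989), 278--287.

\bibitem[Smi19]{equi} I.~Smirnov, \emph{Equimultiplicity in Hilbert--Kunz theory}, Math. Z. \textbf{291} (2019), 245--278.

\bibitem[Smi23]{invitation} I.~Smirnov, \emph{An invitation to equimultiplicity of $F$-invariants}, arXiv:2309.04322.

\bibitem[Tuc12]{Tucker} K.~Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.

\bibitem[WY00]{WY} K.-i. Watanabe and K.-i. Yoshida, \emph{Hilbert--Kunz multiplicity and an inequality between multiplicity and colength}, J. Algebra \textbf{230} (2000), 295--317.

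\end{thebibliography}

\end{document}
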